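\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}{Algorithm}

\newcommand{\TG}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\el}{\operatorname{el}}
\newcommand{\vimsp}{\textup{\textsc{V$\cap$V-MstP}}}
\newcommand{\eimsp}{\textup{\textsc{E$\cap$E-MstP}}}

\title{Multistage $s$-$t$ Path: Dissimilarity by Breadth-First Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fluschnik, Niedermeier, Schubert, and Zschoche [ISAAC'20] studied how to choose an $s$-$t$ path with at most $k$ vertices in every snapshot of a temporal graph $\TG$ so that consecutive paths share few vertices, or few edges. Using representative sets in linear matroids, they solved both problems deterministically in $2^{O(k)}\cdot|\TG|$ time. We give a short, elementary, and self-contained proof of this theorem. Our algorithm repeatedly deletes parts of the paths found so far and runs a breadth-first search. It needs no matroids and no linear algebra, and it treats vertices and edges at once.
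\end{abstract}

\section{Introduction}

A short $s$-$t$ path that avoids a known set of obstacles can be found by one breadth-first search. In multistage routing with dissimilar paths, the obstacles are not known in advance: they are the paths of the previous and the next time step, which also have to be chosen. We show that breadth-first search still suffices.

Formally, a \emph{temporal graph} $\TG=(V,E_1,\dots,E_\tau)$ is a sequence of graphs $(V,E_i)$, called \emph{snapshots}. Its size is $|\TG|=|V|+\sum_{i}|E_i|$. Fluschnik et al.~\cite{FNSZ} introduced the following problem.

\begin{quote}
\textsc{Multistage $s$-$t$ Path}\\
\textbf{Input:} A temporal graph $\TG$, vertices $s\neq t$, and integers $k,\ell\ge 0$.\\
\textbf{Question:} Can one choose in each snapshot $(V,E_i)$ an $s$-$t$ path $P_i$ with at most $k$ vertices so that $d(P_i,P_{i+1})\le\ell$ whenever $1\le i<\tau$?
\end{quote}
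Its two \emph{dissimilarity variants} are given by
\begin{align*}
d(P,P')&=|(V(P)\cap V(P'))\setminus\{s,t\}| &&\text{(\vimsp)},\\
d(P,P')&=|E(P)\cap E(P')| &&\text{(\eimsp)}.
\end{align*}
The main algorithmic theorem of \cite[Section~5.2]{FNSZ} states that both are solvable in $2^{O(k)}\cdot|\TG|$ time. This sets them apart from the similarity variants, which are shown there to be W[1]-hard regarding~$k$.

\paragraph{Our contributions.}
We reprove this theorem at full strength (Theorem~\ref{thm:main}): the algorithm is deterministic, single-exponential in $k$, linear in $|\TG|$, and works for both variants and every~$\ell$.

As in \cite{FNSZ}, the task reduces to finding $2^{O(k)}$ candidate paths per snapshot. The natural attempt is to color the vertices or edges red and blue, delete the red ones, and search what remains. Trying all colorings from a so-called universal set makes this deterministic. However, a universal set on $n$ elements has at least $\log n$ members, so the running time is no longer linear. Our observation is that it is enough to \emph{color only the paths found so far}, and to repeat this $O(k)$ times. Each round either finds a path avoiding the unknown obstacles or uncovers one more of them. Only $2^{O(k)}$ elements are ever colored, and in this range a short recursion provides the universal sets.

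The original proof computes the candidates using the representative-set theorem for linear matroids~\cite[Theorem~1.1]{FLPS}, a matroid representation over a prime field, a dynamic program over vertices and path lengths, and a gadget that pads paths to equal length. It then needs a reduction from the edge variant to the vertex variant. We use none of these five ingredients and no other black box. The price is a larger constant in the exponent, which we do not optimize.

\paragraph{Related work.}
Robust sets of paths, the exchange argument of Lemma~\ref{lem:exchange}, and the final pass over the snapshots are due to Fluschnik et al.~\cite{FNSZ}; we prove what we need of them. Robust sets are a special case of Monien's representative families~\cite{Monien}, and a search tree in his style gives linear time with a factor $k^{O(k)}$ in place of~$2^{O(k)}$.

Deleting one color class is the random separation method of Cai, Chan, and Chan~\cite{CCC}. It was applied to short replacement paths by Weimann and Yuster~\cite{WY}, and to pairs of edge-disjoint paths by Cai and Ye~\cite{CY}, whose derandomization incurs the logarithmic factor mentioned above. Kellerhals, Renken, and Zschoche~\cite{KRZ} use universal sets on the whole ground set for a different multistage objective, namely large symmetric differences. Kumabe~\cite{Kumabe} and Ashok et al.~\cite{Ashok} compute diverse solutions, as we do, by repeatedly asking for a solution that avoids a given set. Their bounds on the number of calls are superexponential in the solution size.

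The progress argument for our rounds resembles the one in Clarkson's algorithm for linear programming~\cite{Clarkson}. We are not aware of an earlier use of it to remove the logarithmic factor from random separation. Lemma~\ref{lem:universal} is a weak form of a result of Naor, Schulman, and Srinivasan~\cite{NSS}. Its proof combines known devices: hashing by a small modulus~\cite{FKS}, splitting into intervals~\cite{NSS}, and a classical integral from elementary number theory (see~\cite{Nair}).

\section{Preliminaries}

We write $[N]=\{0,\dots,N-1\}$. As in~\cite{FNSZ}, running times refer to the word RAM.

\smallskip\noindent
\textbf{Paths and their elements.}
A \emph{short path} is an $s$-$t$ path with at most $k$ vertices. We assume $k\ge2$, since otherwise none exists. The set of \emph{elements} of a short path $P$ is
\[
\el(P)=V(P)\setminus\{s,t\}\ \text{ for \vimsp},\qquad
\el(P)=E(P)\ \text{ for \eimsp}.
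\]
In both variants, $|\el(P)|\le k$ and $d(P,P')=|\el(P)\cap\el(P')|$. We say that $P$ \emph{avoids} a set $X$ if $\el(P)\cap X=\emptyset$. Given a set $X$ of elements, one breadth-first search in $G-X$ finds a short path of $G$ avoiding $X$, if there is one. From here on, the two variants need not be distinguished.

\smallskip\noindent
\textbf{Universal sets.}
A \emph{coloring} assigns red or blue to each member of a set. A family $\C$ of colorings of $[N]$ is \emph{$r$-universal} if every coloring of at most $r$ numbers from $[N]$ extends to a member of~$\C$.

\section{Fixed-parameter tractability regarding the path length}

In this section, we prove the following.

\begin{theorem}[Fluschnik et al.~\cite{FNSZ}]\label{thm:main}
There is a deterministic algorithm that decides \vimsp{} and \eimsp{} in $2^{O(k)}\cdot|\TG|$ time.
\end{theorem}

The proof is given at the end of the section. We first specify which candidate paths we want to keep for a snapshot.

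\begin{definition}
A set $\F$ of short paths of a graph $G$ is \emph{$q$-robust} if every set $X$ with $|X|\le q$ that is avoided by some short path of $G$ is also avoided by some path in~$\F$.
\end{definition}

\begin{lemma}\label{lem:exchange}
For each $i$, let $\F_i$ be a $2k$-robust set of short paths of $(V,E_i)$. If the instance has a solution, then it has one in $\F_1\times\dots\times\F_\tau$.
\end{lemma}

\begin{proof}
Take a solution $(P_1,\dots,P_\tau)$ and an index $i$. Let
\[
X=\bigl(\el(P_{i-1})\cup\el(P_{i+1})\bigr)\setminus\el(P_i),
\]
where $\el(P_0)=\el(P_{\tau+1})=\emptyset$. Since $|X|\le2k$ and $P_i$ avoids $X$, some $P\in\F_i$ avoids $X$. Then $\el(P)\cap\el(P_j)\subseteq\el(P_i)\cap\el(P_j)$ for $j=i\pm1$, so replacing $P_i$ by $P$ yields a solution. Do this for $i=1,\dots,\tau$ in turn.
\end{proof}

The heart of the matter is to compute small robust sets in linear time.

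\begin{lemma}\label{lem:robust}
Given a graph $G$, vertices $s\ne t$, and integers $k\ge 2$ and $q\ge0$, one can compute a $q$-robust set of $2^{O(k+q)}$ short paths in $2^{O(k+q)}\cdot(|V(G)|+|E(G)|)$ time.
\end{lemma}

To prove Lemma~\ref{lem:robust}, we need a universal family that is smaller than its domain by a factor of at least~$r^2$. We obtain it by reducing modulo a small number, cutting at the median, and recursing on both halves.

\begin{lemma}\label{lem:universal}
For every power of two $r$, one can compute in $2^{O(r)}$ time an $r$-universal family $\C_r$ of colorings of $[2^{32r}]$ with $r^2\,|\C_r|\le2^{32r}$.
\end{lemma}

\begin{proof}
Let $\C_1$ consist of the two constant colorings. For $r\ge2$, let $\C_r$ contain, for all integers $0\le\theta<m\le32r^3$ and all $c_1,c_2\in\C_{r/2}$, the coloring
\[
x\longmapsto
\begin{cases}
c_1(x\bmod m)&\text{if }(x\bmod m)\le\theta,\\
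c_2(x\bmod m)&\text{otherwise.}
\end{cases}
\]
This is well defined because $32r^3\le2^{16r}$.

\emph{Size and time.} We claim that $|\C_r|\le2^{23r-22}r^{-6}$. This holds for $r=1$, and inductively
\[
|\C_r|\le(32r^3)^2\,|\C_{r/2}|^2\le2^{10}r^6\cdot2^{23r-44}(r/2)^{-12}=2^{23r-22}r^{-6}.
\]
The size bound follows, and all of $\C_1,\C_2,\C_4,\dots,\C_r$ can be tabulated in $2^{O(r)}$ time.

\emph{Universality.} The case $r=1$ is clear. Let $r\ge2$, and let colors be prescribed on $S\subseteq[2^{32r}]$, where we may assume $|S|=r$. Let $D$ be the product of the $\binom r2$ differences $y-x$ with $x<y$ in $S$. With $j=8r^3$, we have $0<D<2^{16r^3}=4^j$. Some positive integer $m\le32r^3$ does not divide $D$. Indeed, otherwise termwise integration would show that
\[
D\int_0^1\bigl(z(1-z)\bigr)^j\,dz
\]
is an integer, since all denominators are at most $2j+1\le32r^3$. But this number is positive and at most $D\cdot4^{-j}<1$.

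The numbers in $S$ have distinct residues modulo this $m$. Let $\theta$ be the $(r/2)$-th smallest residue. By induction, some $c_1\in\C_{r/2}$ gives the prescribed colors to the lower $r/2$ residues, and some $c_2\in\C_{r/2}$ does so for the upper $r/2$ residues.
\end{proof}

\begin{algorithm}\label{alg}
Let $r$ be the smallest power of two with $r\ge k+q$. Compute $\C_r$, start with $\F=\emptyset$, and perform the following \emph{round} $q+1$ times.
\begin{enumerate}
\item Let $U=\bigcup_{P\in\F}\el(P)$, and number its members $u_0,u_1,\dots$ arbitrarily.
\item For each $c\in\C_r$, use breadth-first search to look for a short path of $G$ that avoids $\{u_j\in U\mid c(j)=\text{red}\}$. If one is found, add it to $\F$.
\end{enumerate}
Finally, output $\F$. (The set $U$ stays fixed during Step~2.)\hfill$\diamond$
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:robust}]
Algorithm~\ref{alg} performs $(q+1)|\C_r|=2^{O(k+q)}$ searches, each adding at most one path. Hence, at all times,
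\[
|U|\le k(q+1)|\C_r|\le r^2\,|\C_r|\le2^{32r},
\]
so $c(j)$ is defined for every $u_j\in U$. Each search takes $2^{O(k+q)}\cdot(|V(G)|+|E(G)|)$ time, even if it scans all of $U$ whenever it tests whether an element is deleted. This proves the bounds on size and time.

For robustness, let $|X|\le q$ and let $Q$ be a short path avoiding $X$. Consider any round. The sets $U\cap X$ and $U\cap\el(Q)$ are disjoint and together have at most $r$ members. So some $c\in\C_r$ colors the former red and the latter blue. The search for this $c$ succeeds, as $Q$ has no red element, and the path $P$ it adds to $\F$ avoids $U\cap X$. Thus, either $P$ avoids $X$, or $P$ contains an element of $X$ that was on no path of $\F$ before this round. The second case can occur in at most $q$ of the $q+1$ rounds. Hence some path in $\F$ avoids~$X$.
\end{proof}

It remains to combine Lemmata~\ref{lem:exchange} and~\ref{lem:robust}.

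\begin{proof}[Proof of Theorem~\ref{thm:main}]
If some snapshot has no edge, answer no. Otherwise, $\tau\le|\TG|$. Let $G_i$ be the graph formed by $s$, $t$, the edges in $E_i$, and their endpoints. It has the same short paths as $(V,E_i)$. Its adjacency lists can be built in $O(|E_i|)$ time using an array indexed by $V$, which is initialized once and whose used entries are cleared after each snapshot. Applying Lemma~\ref{lem:robust} to each $G_i$ with $q=2k$ gives $2k$-robust sets $\F_1,\dots,\F_\tau$, each of size $2^{O(k)}$, in total time $2^{O(k)}\cdot|\TG|$.

Now let $\R_1=\F_1$ and, for $i=2,\dots,\tau$, compute
\[
\R_i=\{P\in\F_i\mid d(P',P)\le\ell\text{ for some }P'\in\R_{i-1}\}
\]
by trying all pairs. This takes $2^{O(k)}\cdot\tau$ time. By induction, $P\in\R_i$ if and only if $P$ is the last path of a sequence in $\F_1\times\dots\times\F_i$ whose consecutive paths share at most $\ell$ elements. By Lemma~\ref{lem:exchange}, the instance has a solution if and only if $\R_\tau\ne\emptyset$.
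\end{proof}

\section{Conclusion}

The proof uses only two facts about short paths: they have at most $k$ elements, and one can efficiently find one that avoids a given set. It therefore applies unchanged to directed snapshots. More generally, for any multistage problem whose solutions are sets of size at most $k$ and whose consecutive solutions may share at most $\ell$ elements, $2^{O(k)}$ calls per stage to such a search routine suffice.

We chose the construction in Lemma~\ref{lem:universal} for brevity, and the near-optimal universal sets of Naor et al.~\cite{NSS} can be substituted to obtain a smaller base. We leave open whether a plain branching algorithm, without any colorings, can achieve the same $2^{O(k)}\cdot|\TG|$ bound.

\end{document}
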